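\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Num}{\mathcal{N}}

\title{The quantum chromatic number of the Hamming graphs at the average distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum chromatic number is determined for the graph on the $q$-ary words of length $n$ in which two words are adjacent when they agree in exactly $n/q$ positions. For large $n$, this number was known to lie between $(q-1)n-q+2$ and $(q-1)n$, and Cao, Feng, Huang, Yang and Zhang asked how the gap can be closed. The upper bound is shown to be the true value for all admissible $n$ when $q=3$, and for all sufficiently large admissible $n$ when $q\geqslant4$. The same holds for the orthogonal rank. The Lov\'asz number gives only the lower of the two values. The missing $q-2$ colours are found by decomposing a colouring into the eigenspaces of a number operator and by relating these components to one another through the Krawtchouk polynomials.

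\medskip
\noindent{\small PACS numbers: 03.67.-a, 02.10.Ox}\\
{\small AMS classification scheme numbers: 05C15, 81P45, 05E30, 33C45}
\end{abstract}

\section{Introduction}

This paper evaluates the quantum chromatic number of a family of graphs for which the spectral method stops short of the answer. Let $q\geqslant3$ and let $n$ be a multiple of $q$. We denote by $\Gamma_{n,q}$ the graph on $\Z_q^n$ in which two words are adjacent when they agree in exactly $n/q$ positions. It is the Hamming graph $H(n,q,d)$ at the average distance $d=(q-1)n/q$. Its quantum chromatic number will turn out to be $(q-1)n$ for large $n$. The case $q=3$ is the simplest and will be settled first, for every $n$. Larger alphabets call for a quantitative form of the same argument.

The quantum chromatic number $\chi_Q$ is the least number of colours with which two separated players who share entanglement can always win the colouring game of a graph \cite{CMNSW}. Its first notable examples were the Hadamard graphs, which are the binary analogues of $\Gamma_{n,q}$. When $4$ divides $n$, these can be quantum coloured with $n$ colours \cite{BCT,AHKS}, whereas their chromatic number is exponential in $n$ \cite{FR}. Man\v{c}inska and Roberson \cite{MR} proved that $\chi_Q$ is at least the Lov\'asz number of the complementary graph, and concluded that $n$ colours are also necessary. Elphick and Wocjan \cite{EW} extended Hoffman's eigenvalue bound and several related bounds to $\chi_Q$.

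Further exact values have been obtained for certain Hamming graphs \cite{CFT,CFHYZ}, for subgraphs of orthogonality graphs \cite{LNZ} and for generalized Hadamard graphs \cite{CFHYZ,Zeiss}; see also the account in \cite{NKZ}. The usual method is to exhibit an orthogonal representation by vectors with entries of modulus one, and to check that its dimension equals the spectral bound.

The work closest to ours is that of Cao, Feng, Huang, Yang and Zhang \cite{CFHYZ}. They found the least eigenvalue of $\Gamma_{n,q}$ for large $n$ and obtained
\begin{equation}\label{Gap}
L\leqslant\chi_Q(\Gamma_{n,q})\leqslant N,\qquad L=(q-1)(n-1)+1,\qquad N=(q-1)n .
\end{equation}
The two sides differ by $q-2$, and their Question 6.2 asks how this gap can be closed. The graph is vertex- and edge-transitive, so the Lov\'asz number of its complement coincides with Hoffman's bound $L$ \cite{Lovasz}. No choice of weights in that bound can therefore improve \eqref{Gap}.

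We shall prove that the upper bound is the correct one. With $\xi$ denoting the orthogonal rank, our result is
\begin{equation}\label{Main}
\chi_Q(\Gamma_{n,q})=\xi(\Gamma_{n,q})=(q-1)n
\qquad\text{if}\quad q=3,\quad\text{or if}\quad q\geqslant4\ \text{and}\ n\geqslant n_0(q).
\end{equation}
The gap is thus closed for every $q$ and all large $n$, which is the regime in which the lower bound \eqref{Gap} was established. For each $q\geqslant4$, finitely many values of $n$ are left undecided. The threshold $n_0(q)$ is effective but we have not computed it.

The reason behind \eqref{Main} is the following. A colour class is a projection-valued function on $\Z_q^n$. If the spectral bound were attained, this function would consist only of a constant and of a component of degree two. The orthogonality conditions, averaged over the neighbours of a word with one letter held fixed, tie the component of degree two to the component of degree one. The latter can then be bounded from below, and it costs precisely $q-2$ colours. The tools are classical: the spectral theory of the Hamming scheme \cite{Delsarte}, the Hoeffding decomposition and an elementary version of the level inequalities for functions of small mean \cite{ODonnell}, and the product rule that defines the carr\'e du champ \cite{BGL}. Everything needed for \eqref{Main} is derived below.

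Section 2 introduces projective families and their levels, and recalls the upper bound. In Section 3, averages over neighbours are expressed through Krawtchouk polynomials. Section 4 gives an operator form of the spectral bound, and Section 5 derives two relations between the levels. These suffice for the ternary case, which is treated in Section 6. The second level is estimated in Section 7, and the proof for arbitrary $q$ is completed in Section 8. Some consequences are collected in the conclusion. The Appendix lists the eigenvalues of the four smallest ternary graphs.

\section{Projective families on the Hamming graph}

This section reduces the problem to a bound on the average trace of a family of projections and sets up the decomposition used in the rest of the paper. We write $x\sim y$ for adjacency in $\Gamma_{n,q}$, $\E$ for the uniform average over $\Z_q^n$, and $\tau$ for the trace normalized by $\tau(I)=1$.

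\subsection{Colourings and orthogonal representations}

A \emph{projective family} assigns to each $y\in\Z_q^n$ an orthogonal projection $P(y)$ on a common finite-dimensional Hilbert space, in such a way that
\begin{equation}\label{Orth}
P(x)P(y)=0\qquad\text{whenever}\quad x\sim y .
\end{equation}
Its \emph{density} is $p=\E\,\tau(P)$, and we always assume that $p>0$.

A quantum colouring with $c$ colours consists of $c$ families $P_1,\ldots,P_c$ obeying \eqref{Orth} and such that $\sum_\alpha P_\alpha(y)=I$ for all $y$. The least possible $c$ is $\chi_Q$ \cite{CMNSW}. One of these families has density at least $1/c$. The orthogonal rank $\xi$ is the least $c$ for which nonzero vectors of $\mathbb{C}^c$ can be assigned to the vertices, with adjacent vertices receiving orthogonal vectors. The projections on these vectors form a family of density $1/c$. A lower bound on $1/p$ that holds for all projective families is therefore a lower bound on both $\chi_Q$ and $\xi$.

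\subsection{The Fourier colouring}

For $a,b\in\Z_q$, set $m(a,b)=q\,\delta_{ab}-1$. Adjacency then reads
\begin{equation}\label{Adj}
x\sim y\quad\Longleftrightarrow\quad\sum_{i=1}^n m(x_i,y_i)=0 .
\end{equation}
Let $\omega$ be a primitive $q$th root of unity, and let $v(y)\in\mathbb{C}^N$ have the components $\omega^{jy_i}$, where $1\leqslant i\leqslant n$ and $1\leqslant j\leqslant q-1$. The inner product of $v(x)$ and $v(y)$ is the sum in \eqref{Adj}, so that $\xi\leqslant N$.

Now multiply $v(y)$ componentwise by each column of the unitary Fourier matrix of order $N$. This gives an orthonormal basis for each $y$, and vectors that come from the same column are orthogonal when $x\sim y$. Hence $\chi_Q\leqslant N$. This is the construction of \cite{CMNSW,CFHYZ}.

\subsection{Levels and the number operator}

Let $X$ be a matrix-valued function on $\Z_q^n$. Denote by $E_i$ the average over the $i$th letter and put $D_i=1-E_i$. For $S\subset\{1,\ldots,n\}$ and $0\leqslant k\leqslant n$, define
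\begin{equation*}
X_S=\prod_{i\in S}D_i\prod_{i\notin S}E_i\;X,\qquad X^{(k)}=\sum_{|S|=k}X_S .
\end{equation*}
We call $X^{(k)}$ the $k$th \emph{level} of $X$. It is an eigenfunction of the number operator $\Num=\sum_iD_i$ with eigenvalue $k$, and it is Hermitian if $X$ is. In terms of $m$, one has
\begin{equation}\label{Kernel}
X_S(y)=\E_z\Big[\prod_{i\in S}m(y_i,z_i)\,X(z)\Big].
\end{equation}
For $S\neq T$, the matrix $\E[X_SY_T]$ vanishes. We shall use the notation
\begin{equation*}
\langle X,Y\rangle=\E\,\tau(X^\dagger Y),\qquad\|X\|^2=\langle X,X\rangle,\qquad\|X\|_\infty=\max_y\|X(y)\|_{\rm op}.
\end{equation*}
The maps $E_i$ and $D_i$ are orthogonal projections for this inner product. Moreover, both $\|XY\|$ and $\|YX\|$ are at most $\|X\|_\infty\|Y\|$.

\section{Averages over neighbours and Krawtchouk polynomials}

Here we compute how the levels behave when they are averaged over the neighbours of a word, first freely and then with one letter prescribed. All constants implied by the symbol $O$ depend on $q$ alone.

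\subsection{Recurrence relation}

A uniformly random neighbour $x$ of $y$ is obtained in two steps. One chooses the $n/q$ positions of agreement, and then one chooses $x_i\neq y_i$ independently and uniformly at the remaining positions. Put $e_i=m(x_i,y_i)/(q-1)$, which equals $1$ at the positions of agreement and $-1/(q-1)$ elsewhere.

Once the first choice is made, a function of $x_i$ with zero sum over $\Z_q$ has an average equal to $e_i$ times its value at $y_i$. It follows that
\begin{equation}\label{Eigen}
\E_{x\sim y}X^{(k)}(x)=\lambda_kX^{(k)}(y),\qquad\lambda_k=\E_{x\sim y}[e_1\cdots e_k].
\end{equation}
The $\lambda_k$ are the normalized Krawtchouk polynomials $K_k(d)/K_k(0)$ \cite{Delsarte}. By \eqref{Adj} one has $\sum_ie_i=0$, and one checks that $(q-1)e_i^2=1+(q-2)e_i$. Multiplying the first identity by $e_1\cdots e_k$ and averaging yields
\begin{equation}\label{Rec}
(q-1)(n-k)\,\lambda_{k+1}=-k\,\big[(q-2)\lambda_k+\lambda_{k-1}\big],\qquad1\leqslant k\leqslant n-1 .
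\end{equation}
The first values are
\begin{equation}\label{First}
\lambda_0=1,\qquad\lambda_1=0,\qquad\lambda_2=-\frac1{L-1},\qquad\lambda_3=-\frac{2(q-2)}{(q-1)(n-2)}\,\lambda_2 .
\end{equation}

\subsection{Size of the eigenvalues}

For $1\leqslant k\leqslant n/2$, the relation \eqref{Rec} gives
\begin{equation}\label{Low}
|\lambda_{k+1}|\leqslant\frac{(q-2)|\lambda_k|+|\lambda_{k-1}|}{q-1}.
\end{equation}
For the higher levels, one computes the trace of the square of the averaging operator \eqref{Eigen} on scalar functions. This trace is the number of vertices divided by the valency, so
\begin{equation*}
\sum_{k=0}^n\binom nk(q-1)^k\lambda_k^2=\frac{q^n}{\binom nd(q-1)^d}\leqslant n+1 .
\end{equation*}
The inequality holds because $d$ is the mode of the binomial distribution with parameters $n$ and $(q-1)/q$. When $k>n/2$, one has $\binom nk\geqslant2^{n-k}$, and therefore
\begin{equation}\label{High}
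\lambda_k^2\leqslant(n+1)\,2^{-n},\qquad k>n/2 .
\end{equation}
By \eqref{Rec} and \eqref{First}, both $\lambda_3$ and $\lambda_4$ are $O(n^{-2})$. The bounds \eqref{Low} and \eqref{High} then show that
\begin{equation}\label{Small}
\max_{3\leqslant k\leqslant n}|\lambda_k|=O(n^{-2}).
\end{equation}
In particular, for large $n$,
\begin{equation}\label{Strict}
1+(L-1)\lambda_k>0\qquad\text{for all}\quad k\geqslant3 .
\end{equation}

When $q=3$, the property \eqref{Strict} holds for every multiple $n$ of $3$. Indeed, since $\lambda_1=0$, induction on \eqref{Low} gives $|\lambda_k|<|\lambda_2|$ for $3\leqslant k\leqslant n/2+1$. For $k>n/2$, the same inequality follows from \eqref{High} as soon as $4(n-1)^2(n+1)<2^n$, which is the case for $n\geqslant15$. The values $n=3,6,9,12$ are checked in the Appendix.

\subsection{Averages with a prescribed letter}

Fix a position $i$ and a letter $b$. The letter $x_i$ of a random neighbour of $y$ is uniformly distributed on $\Z_q$, so one may condition on $x_i=b$. Let $y^{i\to b}$ be the word $y$ with its $i$th letter replaced by $b$. The argument leading to \eqref{Eigen} now gives
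\begin{equation}\label{Cond}
\E_{x\sim y}\big[X_S(x)\,\big|\,x_i=b\big]=\mu_k(b)\,X_S(y^{i\to b}),\qquad k=|S\setminus\{i\}| ,
\end{equation}
where $\mu_k(b)$ is the conditional average of $\prod_{j\in S\setminus\{i\}}e_j$.

The number $\mu_k(b)$ depends on $b$ only through whether $b=y_i$. It is thus an affine function of $m(y_i,b)$. Its average over $b$ is $\lambda_k$, and its average against $m(y_i,b)/(q-1)$ is $\lambda_{k+1}$. Since $m(y_i,\cdot)$ has mean $0$ and mean square $q-1$, we obtain
\begin{equation}\label{Mu}
\mu_k(b)=\lambda_k+m(y_i,b)\,\lambda_{k+1},\qquad0\leqslant k\leqslant n-1 .
\end{equation}

\section{An operator form of the spectral bound}

In this section, Hoffman's argument is carried out before any trace is taken. This identifies the terms that the spectral bound discards, and it bounds the mean of a projective family in operator norm. We assume that \eqref{Strict} holds.

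Let $P$ be a projective family and set
\begin{equation*}
\rho=P^{(0)}=\E P,\qquad W_k=\E\big[(P^{(k)})^2\big],\qquad w_k=\tau(W_k)=\|P^{(k)}\|^2 .
\end{equation*}
The matrices $W_k$ are positive semidefinite, and $W_0=\rho^2$. Averaging $P^2=P$ over the vertices and \eqref{Orth} over the edges gives
\begin{equation*}
\sum_kW_k=\rho,\qquad\sum_k\lambda_kW_k=0 .
\end{equation*}
Add $L-1$ times the second equation to the first. By \eqref{First}, the term $W_2$ drops out, and there remains
\begin{equation}\label{OpId}
\rho-L\rho^2=W_1+\sum_{k\geqslant3}\big[1+(L-1)\lambda_k\big]W_k .
\end{equation}
The right-hand side is positive semidefinite. Hence
\begin{equation}\label{Rho}
0\leqslant\rho\leqslant I/L .
\end{equation}
Upon taking the trace of \eqref{OpId} and using $\tau(\rho^2)\geqslant p^2$, one also finds
\begin{equation}\label{Slack}
w_1+\sum_{k\geqslant3}\big[1+(L-1)\lambda_k\big]w_k\leqslant p\,(1-Lp).
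\end{equation}
Dropping the left-hand side returns the known bound $1/p\geqslant L$. Our task is to bound $w_1$ from below.

\section{Relations between the levels}

Two linear relations that connect the first level of $P$ with the higher ones will now be extracted from \eqref{Orth}. They are exact and hold for all $n$.

For $k\geqslant1$, define
\begin{equation*}
V_k^i(b)=(D_iP^{(k)})(y^{i\to b}).
\end{equation*}
This is a Hermitian function of $y$ that does not depend on $y_i$, and its sum over $b$ is zero. Note that $V_1^i(b)$ does not depend on $y$ at all. For $b\neq y_i$, we also introduce the transverse part
\begin{equation*}
V_k^{i,\perp}(b)=V_k^i(b)+\frac1{q-1}\,V_k^i(y_i),
\end{equation*}
which is $V_k^i(b)$ minus its average over $b\neq y_i$.

By \eqref{Orth}, the conditional average of $P(x)$ given $x_i=b$ annihilates $P(y)$. According to \eqref{Cond}, this means that
\begin{equation}\label{Master}
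\Big[\sum_{k=0}^{n-1}\mu_k(b)\,E_iP^{(k)}+\sum_{k=1}^n\mu_{k-1}(b)\,V_k^i(b)\Big]P=0 ,
\end{equation}
where all functions are evaluated at $y$.

\subsection{The transverse relation}

For $b\neq y_i$, formula \eqref{Mu} gives $\mu_k(b)=\lambda_k-\lambda_{k+1}$, which is independent of $b$. Subtracting from \eqref{Master} its average over $b\neq y_i$, one gets
\begin{equation}\label{Trans}
\sum_{k=1}^n\beta_k\,V_k^{i,\perp}(b)\,P=0,\qquad\beta_k=\lambda_{k-1}-\lambda_k .
\end{equation}

\subsection{The longitudinal relation}

Take \eqref{Master} at $b=y_i$, subtract its average over $b\neq y_i$, and multiply the result by $(q-1)/q$. With \eqref{Mu}, this gives
\begin{equation*}
\Big[(q-1)\sum_{k=0}^{n-1}\lambda_{k+1}E_iP^{(k)}+\sum_{k=1}^n\big(\lambda_{k-1}+(q-2)\lambda_k\big)V_k^i(y_i)\Big]P=0 .
\end{equation*}
One has $E_iP^{(0)}=P^{(0)}$ and $E_iP^{(k)}=P^{(k)}-V_k^i(y_i)$ for $k\geqslant1$. With the convention $\lambda_{n+1}=0$, the last equation becomes
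\begin{equation}\label{Long}
\sum_{k=1}^n\alpha_k\,V_k^i(y_i)\,P=-(q-1)\sum_{k=0}^n\lambda_{k+1}P^{(k)}P,
\end{equation}
where $\alpha_k=\lambda_{k-1}+(q-2)\lambda_k-(q-1)\lambda_{k+1}$. All that will be used about the right-hand side of \eqref{Long} is that it does not depend on $i$.

The first coefficients follow from \eqref{First}:
\begin{equation}\label{Coeff}
\alpha_1=\frac n{n-1},\qquad\alpha_2=-\frac{q-2}{L-1}\,\frac n{n-2},\qquad\beta_1=1,\qquad\beta_2=\frac1{L-1}.
\end{equation}
By \eqref{Small}, the coefficients $\alpha_k$ and $\beta_k$ are $O(n^{-1})$ for $k=3$ and $O(n^{-2})$ for $k\geqslant4$. Since $k\leqslant n$, this implies
\begin{equation}\label{Tail}
\max_{k\geqslant3}\,k\,(\alpha_k^2+\beta_k^2)=O(n^{-2}).
\end{equation}

\section{The ternary case}

We show in this section that the spectral bound is never attained when $q\geqslant3$ and \eqref{Strict} holds. For $q=3$ this proves \eqref{Main}. From here on, the second level is denoted by $F=P^{(2)}$.

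Suppose that $p\geqslant1/L$. Then $\rho=I/L$ by \eqref{Rho}, and \eqref{OpId} forces $W_1=0$ and $W_k=0$ for $k\geqslant3$. Thus $P=I/L+F$, and only the terms with $k=2$ survive on the left-hand sides of \eqref{Trans} and \eqref{Long}.

The relation \eqref{Trans} gives $V_2^{i,\perp}(b)P=0$. Since $\alpha_2\neq0$, the relation \eqref{Long} shows that $V_2^i(y_i)P$ is independent of $i$. Its sum over $i$ is $(\Num F)P=2FP=2(1-1/L)P$, so that
\begin{equation*}
V_2^i(y_i)\,P=\frac2n\Big(1-\frac1L\Big)P .
\end{equation*}
Let $y'=y^{i\to b}$ with $b\neq y_i$. One has
\begin{equation*}
P(y)-P(y')=V_2^i(y_i)-V_2^i(b)=\frac q{q-1}\,V_2^i(y_i)-V_2^{i,\perp}(b).
\end{equation*}
Multiplying on the right by $P(y)$, we arrive at
\begin{equation*}
P(y')P(y)=(1-\kappa)\,P(y),\qquad\kappa=\frac{2q}{(q-1)n}\Big(1-\frac1L\Big).
\end{equation*}
Because $n\geqslant q\geqslant3$, we have $0<\kappa<1$. If $y$ is chosen so that $P(y)\neq0$, the projection $P(y')$ has the eigenvalue $1-\kappa$. This is impossible.

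Every projective family therefore satisfies $1/p>L$, and both $\chi_Q$ and $\xi$ are at least $L+1$. When $q=3$, the property \eqref{Strict} holds for all $n$, and $L+1=N$. Together with Section 2.2, this gives
\begin{equation}\label{Ternary}
\chi_Q(\Gamma_{n,3})=\xi(\Gamma_{n,3})=2n\qquad\text{for every multiple $n$ of $3$}.
\end{equation}

\section{Estimates on the second level}

To gain $q-2$ colours instead of one, the sizes of the terms with $k=2$ in \eqref{Trans} and \eqref{Long} must be known asymptotically. They are evaluated in this section. We take $n$ large and consider a projective family with $p\geqslant1/N$. By \eqref{Rho}, one then has $1/N\leqslant p\leqslant1/L$.

\subsection{Weights of the levels}

The right-hand side of \eqref{Slack} is at most $(q-2)/(LN)$. By \eqref{Small}, the coefficients on its left-hand side are at least $1/2$. Moreover, $w_0\leqslant L^{-2}$ by \eqref{Rho}. Hence
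\begin{equation}\label{Weights}
\|P-F\|^2=\sum_{k\neq2}w_k=O(n^{-2}).
\end{equation}
Since $\sum_kw_k=p$, it follows that
\begin{equation}\label{Energy}
\sum_i\|D_iF\|^2=2w_2=O(n^{-1}),\qquad\sum_i\|D_iP\|^2=\sum_kkw_k=O(n^{-1}).
\end{equation}
Also, $FP=P-(P-F)P$ and $\|P\|^2=p$, so that
\begin{equation}\label{FP}
\|FP\|^2=p+O(n^{-3/2}).
\end{equation}

\subsection{Operator norms}

Let $\psi$ be a unit vector and put $\varphi(z)=\langle\psi,P(z)\psi\rangle$. This function takes its values in $[0,1]$, and its mean is at most $1/L$ by \eqref{Rho}. For any real function $K$, H\"older's inequality gives
\begin{equation*}
\big|\E[K\varphi]\big|\leqslant(\E K^4)^{1/4}\,(\E\varphi^{4/3})^{3/4}\leqslant(\E K^4)^{1/4}L^{-3/4}.
\end{equation*}
Taking the supremum over $\psi$, we see that the Hermitian matrix $\E[KP]$ has operator norm at most $(\E K^4)^{1/4}L^{-3/4}$.

Fix $y$ and write $m_j=m(y_j,z_j)$. As functions of $z$, these are independent, centred and bounded by $q-1$. Any sum of at most $n$ of them thus has $L^8$ norm $O(n^{1/2})$. According to \eqref{Kernel}, the matrices $F(y)$ and $D_iF(y)$ are of the form $\E[KP]$ with
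\begin{equation*}
K=\frac12\Big[\Big(\sum_jm_j\Big)^2-\sum_jm_j^2\Big]\qquad\text{and}\qquad K=m_i\sum_{j\neq i}m_j ,
\end{equation*}
respectively. These functions have $L^4$ norms $O(n)$ and $O(n^{1/2})$. Therefore
\begin{equation}\label{OpNorm}
\|F\|_\infty=O(n^{1/4}),\qquad\|D_iF\|_\infty=O(n^{-1/4}).
\end{equation}

\subsection{The product rule}

The two quantities that we need are
\begin{align*}
A_2&=\sum_i\|V_2^i(y_i)P\|^2=\sum_i\big\langle(D_iF)^2,P\big\rangle,\\
G_2&=\frac1q\sum_{i,b}\|V_2^i(b)P\|^2=\sum_i\big\langle E_i[(D_iF)^2],P\big\rangle .
\end{align*}
Their difference is $\sum_i\langle(D_iF)^2,D_iP\rangle$. The Cauchy--Schwarz inequality, together with \eqref{Energy} and \eqref{OpNorm}, gives
\begin{equation}\label{Diff}
|A_2-G_2|\leqslant\max_i\|D_iF\|_\infty\Big(\sum_i\|D_iF\|^2\Big)^{1/2}\Big(\sum_i\|D_iP\|^2\Big)^{1/2}=O(n^{-5/4}).
\end{equation}

To find their sum, write $F=E_iF+D_iF$ and observe that $E_i[F^2]=(E_iF)^2+E_i[(D_iF)^2]$. This leads to
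\begin{equation*}
D_i[F^2]=F\,(D_iF)+(D_iF)\,F-(D_iF)^2-E_i[(D_iF)^2].
\end{equation*}
Sum over $i$, use $\Num F=2F$, and take the inner product with $P$. Since $F^2$ has no level above the fourth, the result is
\begin{equation*}
A_2+G_2=\big\langle F^2,(4-\Num)P\big\rangle=2\,\|FP\|^2+\sum_{k=0}^4(2-k)\big\langle F^2,P^{(k)}\big\rangle .
\end{equation*}
In the last sum, the term with $k=2$ vanishes. The other levels have norm $O(n^{-1})$ by \eqref{Weights}, while $\|F^2\|\leqslant\|F\|_\infty\|F\|=O(n^{-1/4})$. With \eqref{FP}, one finds $A_2+G_2=2p+O(n^{-5/4})$. Combining this with \eqref{Diff} and recalling that $p\geqslant1/N$, we conclude that
\begin{equation}\label{Second}
A_2=p\,\big(1+O(n^{-1/4})\big),\qquad G_2=p\,\big(1+O(n^{-1/4})\big).
\end{equation}

\section{Alphabets of arbitrary size}

The estimates \eqref{Second} are now transferred to the first level by means of \eqref{Trans} and \eqref{Long}. The assumptions are those of Section 7.

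\subsection{Three quadratic forms}

For a real linear combination $V=\sum_kc_kV_k$, define
\begin{gather*}
A(V)=\sum_i\|V^i(y_i)P\|^2,\qquad G(V)=\frac1q\sum_{i,b}\|V^i(b)P\|^2,\\
B(V)=\frac1q\sum_i\E\sum_{b\neq y_i}\tau\big(P\,V^{i,\perp}(b)^2P\big).
\end{gather*}
These forms are nonnegative, so their square roots obey the triangle inequality. One has $A(V_2)=A_2$ and $G(V_2)=G_2$. The transverse parts sum to zero over $b\neq y_i$, whence
\begin{equation*}
\sum_bV^i(b)^2=\frac q{q-1}\,V^i(y_i)^2+\sum_{b\neq y_i}V^{i,\perp}(b)^2 .
\end{equation*}
It follows that
\begin{equation}\label{Split}
G(V)=\frac{A(V)}{q-1}+B(V).
\end{equation}
In particular, \eqref{Second} gives
\begin{equation}\label{B2}
B(V_2)=\frac{q-2}{q-1}\,p\,\big(1+O(n^{-1/4})\big).
\end{equation}

Multiplication by $P$ does not increase norms, and distinct levels are orthogonal. Each of $A(V)$, $B(V)$ and $G(V)$ is therefore at most
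\begin{equation*}
\sum_i\Big\|\sum_kc_kD_iP^{(k)}\Big\|^2=\sum_kk\,c_k^2\,w_k .
\end{equation*}
By \eqref{Tail} and \eqref{Weights}, the higher levels thus contribute only
\begin{equation}\label{Errors}
A\Big(\sum_{k\geqslant3}\alpha_kV_k\Big)=O(n^{-4}),\qquad B\Big(\sum_{k\geqslant3}\beta_kV_k\Big)=O(n^{-4}).
\end{equation}

\subsection{Lower bound on the first level}

The transverse relation \eqref{Trans} states that $B(\sum_k\beta_kV_k)=0$. With \eqref{Coeff} and \eqref{Errors}, this yields
\begin{equation*}
B(V_1)^{1/2}\geqslant\frac{B(V_2)^{1/2}}{L-1}-O(n^{-2}).
\end{equation*}
The first term on the right is of order $n^{-3/2}$ by \eqref{B2}, so that
\begin{equation}\label{B1}
B(V_1)\geqslant\frac{q-2}{q-1}\,\frac p{(L-1)^2}\,\big(1-O(n^{-1/4})\big).
\end{equation}

In the longitudinal relation, the right-hand side is removed by centring with respect to $i$. Let
\begin{equation*}
A^\circ(V)=\sum_i\Big\|\Big(V^i(y_i)-\frac1n\sum_jV^j(y_j)\Big)P\Big\|^2=A(V)-\frac1n\Big\|\sum_jV^j(y_j)P\Big\|^2 .
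\end{equation*}
This is again a nonnegative quadratic form, and $A^\circ\leqslant A$. The relation \eqref{Long} implies that $A^\circ(\sum_k\alpha_kV_k)=0$. By \eqref{Errors}, one then has
\begin{equation*}
\alpha_1A(V_1)^{1/2}\geqslant\alpha_1A^\circ(V_1)^{1/2}\geqslant|\alpha_2|\,A^\circ(V_2)^{1/2}-O(n^{-2}).
\end{equation*}
Since $\sum_jV_2^j(y_j)=2F$, the formulas \eqref{FP} and \eqref{Second} give
\begin{equation*}
A^\circ(V_2)=A_2-\frac4n\,\|FP\|^2=p\,\big(1+O(n^{-1/4})\big).
\end{equation*}
Inserting the values \eqref{Coeff}, we get
\begin{equation}\label{A1}
A(V_1)\geqslant(q-2)^2\,\frac p{(L-1)^2}\,\big(1-O(n^{-1/4})\big).
\end{equation}

The bounds \eqref{B1} and \eqref{A1} are combined through \eqref{Split}. As $(q-2)^2+(q-2)=(q-1)(q-2)$, the outcome is
\begin{equation*}
G(V_1)\geqslant(q-2)\,\frac p{(L-1)^2}\,\big(1-O(n^{-1/4})\big).
\end{equation*}
On the other hand, the matrices $V_1^i(b)$ are constant. The average over $y$ therefore replaces $P$ by $\rho$, and \eqref{Rho} gives
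\begin{equation*}
G(V_1)=\frac1q\sum_{i,b}\tau\big(V_1^i(b)^2\rho\big)\leqslant\frac1{qL}\sum_{i,b}\tau\big(V_1^i(b)^2\big)=\frac{w_1}L .
\end{equation*}
We have thus shown that
\begin{equation}\label{W1}
w_1\geqslant(q-2)\,\frac pL\,\big(1-O(n^{-1/4})\big).
\end{equation}

\subsection{The number of colours}

Put $\delta=1-Lp$, so that $0\leqslant\delta<1$. Comparison of \eqref{W1} with \eqref{Slack} gives $L\delta\geqslant q-2-O(n^{-1/4})$. Since $1/p=L/(1-\delta)\geqslant L+L\delta$ and $L+q-2=N$, it follows that
\begin{equation}\label{Density}
\frac1p\geqslant(q-1)n-O(n^{-1/4}).
\end{equation}
This was derived for $p\geqslant1/N$, and it is trivially true otherwise. It therefore holds for every projective family on $\Gamma_{n,q}$.

Choose $n_0(q)$ such that the error term in \eqref{Density} is less than $1$ for $n\geqslant n_0(q)$. By Section 2.1, the integers $\chi_Q$ and $\xi$ then exceed $N-1$. By Section 2.2, they are at most $N$. With \eqref{Ternary}, this completes the proof of \eqref{Main}.

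\section{Conclusion}

The Fourier colouring of $\Gamma_{n,q}$ has been shown to be optimal for all $n$ when $q=3$, and for all large $n$ when $q\geqslant4$. On these graphs, the quantum chromatic number exceeds the Lov\'asz bound by exactly $q-2$. The excess is accounted for by the first level of the colour classes. As a check on \eqref{W1}, the projections on the vectors $v(y)$ of Section 2.2 have $p=1/N$ and $w_1=(q-2)/N^2$.

Two further statements come with the proof. First, \eqref{Density} places the projective rank \cite{MR} of $\Gamma_{n,q}$ between $(q-1)n-O(n^{-1/4})$ and $(q-1)n$. Second, the dimension of the Hilbert space was never used, and the matrices may be replaced by elements of any von Neumann algebra with a faithful tracial state. Perfect strategies in the commuting-operator model are described by projections in such algebras \cite{PSSTW}. Hence \eqref{Main} also gives the quantum chromatic number in that model.

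We do not know whether \eqref{Main} remains true for $q\geqslant4$ and $n<n_0(q)$; the first case is $n=q=4$. It would also be of interest to decide whether the projective rank is exactly $(q-1)n$, and to apply relations such as \eqref{Trans} and \eqref{Long} to other association schemes in which the spectral bound is not attained.

\appendix
\section{Eigenvalues of the smallest ternary graphs}

For $q=3$, the recurrence relation \eqref{Rec} reads
\begin{equation*}
\lambda_{k+1}=-\frac{k\,(\lambda_k+\lambda_{k-1})}{2(n-k)},\qquad\lambda_0=1,\quad\lambda_1=0 .
\end{equation*}
For the four values of $n$ left aside in Section 3.2, it produces the following numbers.
\begin{equation*}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|l}
n&\lambda_2&\lambda_3,\ldots,\lambda_n\\\hline
3&-\frac14&\frac14\\
6&-\frac1{10}&\frac1{40},\ \frac3{80},\ -\frac1{16},\ \frac1{16}\\
9&-\frac1{16}&\frac1{112},\ \frac3{224},\ -\frac1{112},\ -\frac5{1792},\ \frac3{256},\ -\frac1{64},\ \frac1{64}\\
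12&-\frac1{22}&\frac1{220},\ \frac3{440},\ -\frac1{352},\ -\frac1{704},\ \frac3{1408},\ -\frac7{14080},\ -\frac{23}{14080},\ \frac9{2816},\ -\frac1{256},\ \frac1{256}
\end{array}
\end{equation*}
In each row, $\lambda_k>\lambda_2$ for all $k\geqslant3$, which is \eqref{Strict}. The last entries agree with the value $\lambda_n=2^{-2n/3}$ given directly by \eqref{Eigen}.

\end{document}
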